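\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newcommand{\eps}{\varepsilon}
\newcommand{\point}{\mathtt{point}}
\newcommand{\bx}{\mathit{box}}
\newcommand{\rmin}{\mathrm{rmin}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newenvironment{proof}{\trivlist\item[]\emph{Proof}:}%
{\unskip\nobreak\hskip 1em plus 1fil\nobreak$\Box$\parfillskip=0pt%
\endtrivlist}

\begin{document}
\title{Orthogonal Range Minima Queries without Shallow Cuttings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Nekrich's theorem that two-dimensional orthogonal range minima queries on $n$ points can be answered in $O(\log^{\eps}n)$ time and $O(n)$ space, for any constant $\eps>0$. The same proof gives his second trade-off, $O(\log\log n)$ time and $O(n\log\log n)$ space, and both of his bounds for five-sided range reporting in three dimensions.

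Our proof uses neither shallow cuttings nor a recursive grid. Its main step is a plane sweep that confines the answer to any query to twelve rectangles, each containing few input points.
\end{abstract}

\section{Introduction}
\label{sec:intro}
In the two-dimensional range minima problem we are given a set $P$ of $n$ points in the plane, each with a priority. A query is an axis-parallel rectangle $Q$, and its answer is the point of $P\cap Q$ with the smallest priority. Reading priorities as $z$-coordinates leads to the five-sided reporting problem, which asks for all $k$ points in a box $Q\times(-\infty,z]$.

The best known bounds for both problems in linear space are due to Nekrich~\cite{Nekrich21}. In this paper we obtain these bounds, and his bounds for $O(n\log\log n)$ space, from one simple construction. His paper also contains an independent result on four-dimensional reporting, which we do not treat.

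\paragraph{Range Minima Queries.}
Table~\ref{tab:results} summarizes the history of the problem. Chazelle~\cite{Chazelle88} achieved $O(\log^{1+\eps}n)$ time in linear space, and Farzan et al.~\cite{FarzanMR12} improved this to $O(\log n\log\log n)$. Faster queries in superlinear space were obtained by Karpinski and Nekrich~\cite{KarpinskiN09} and by Chan et al.~\cite{ChanLP11}. Finally Nekrich~\cite{Nekrich21} matched the trade-offs known for range emptiness~\cite{ChanLP11}.

\begin{table}[tb]
\centering
\begin{tabular}{|l|c|c|c|}\hline
Ref. & Space & Range minima & Five-sided\\\hline
\cite{Chazelle88} & $O(n)$ & $O(\log^{1+\eps}n)$ & $O(\log^{1+\eps}n+k\log^{\eps}n)$\\
\cite{FarzanMR12} & $O(n)$ & $O(\log n\log\log n)$ & --\\
\cite{ChanLP11} & $O(n\log^{\eps}n)$ & $O(\log\log n)$ & $O(\log\log n+k)$\\\hline
\cite{Nekrich21}, Theorem~\ref{theor:main}(a) & $O(n)$ & $O(\log^{\eps}n)$ & $O((k+1)\log^{\eps}n)$\\
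\cite{Nekrich21}, Theorem~\ref{theor:main}(b) & $O(n\log\log n)$ & $O(\log\log n)$ & $O((k+1)\log\log n)$\\\hline
\end{tabular}
\caption{Space and query time. The last two rows are reproved in this paper.}
\label{tab:results}
\end{table}

Nekrich's proof starts from the recursive grid of Alstrup et al.~\cite{AlstrupBR00} and builds a three-dimensional shallow cutting in every slab. A covering theorem, proved with layers of maxima and charging arguments, places most points of each conflict list in polylogarithmically many small rectangles. These points are then decoded by a data structure for capped range selection. The second trade-off requires another covering theorem and a data structure for narrow four-sided queries.

\paragraph{Our Approach.}
We solve the minima problem first, since reporting reduces to it in a few lines. Only one point then has to be covered, and a sweep that splits and merges intervals covers it by three rectangles with fewer than $2t$ points each, for any two-sided query. The sweep produces only $O(m/t)$ rectangles for $m$ points. With $t\approx\log^2n$ we can afford to run it in every node of a two-level range tree, so no recursive grid is needed. It remains to answer queries that contain few points. Apart from a small set of extreme points, such a query is covered by two blocks of consecutive points in one node of a range tree. Points of a block are decoded directly by ball inheritance, so no range selection is needed.

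Several ideas come from earlier work. From~\cite{Nekrich21} we take the plan of covering the relevant points by small planar rectangles, storing exceptional points separately, and decoding the rest with a compact range tree. The live points of our sweep correspond to the lines of influence of Farzan et al.~\cite{FarzanMR12}; see also~\cite{MakrisT98}. Farzan et al.\ also divide the plane into small rectangles, but the answer to a query may lie outside its rectangle and must be recovered by further work. Splitting and merging during a sweep is familiar from multiversion B-trees~\cite{BeckerGOSW96} and from the indexing scheme of Arge et al.~\cite{ArgeSV99}. Keeping the extreme points of grid cells is in the spirit of~\cite{AlstrupBR00,ChanLP11}. The new parts are the covering property in Theorem~\ref{theor:sweep} and the resulting reduction to blocks.

Besides textbook range trees we use three published tools: orthogonal point location, ball inheritance, and a succinct predecessor index. They are stated in Lemmas~\ref{lemma:chan}, \ref{lemma:ball} and~\ref{lemma:pred}. All three are also used in~\cite{Nekrich21}, and none of them involves priorities.

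\medskip
As in~\cite{Nekrich21}, we work on a RAM with $\Theta(\log n)$-bit words, measure space in words unless bits are specified, and assume that the input is in rank space. Thus the $x$-coordinates, the $y$-coordinates and the priorities each form a permutation of $[n]=\{0,\ldots,n-1\}$. We may assume that $n$ is a sufficiently large power of two, by adding dummy points outside the original grid. All intervals are intervals of integers, and a rectangle is a product of two intervals. For $S\subseteq P$, let $\rmin_S(Q)$ be the point of smallest priority in $S\cap Q$. Statements about this point are vacuous if $S\cap Q=\emptyset$. An interval is \emph{dyadic} if it has the form $[i2^j,(i+1)2^j-1]$. The smallest dyadic interval containing $[x_1,x_2]$ is determined by the highest bit in which $x_1$ and $x_2$ differ, so a table of size $O(n)$ finds it in constant time.

Section~\ref{sec:blocks} describes the data structure and derives the main theorem from two components. The first, based on the sweep, is constructed in Section~\ref{sec:cover}. The second, which answers queries inside a block, is constructed in Section~\ref{sec:inblock}.

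\section{Slabs and Blocks}
\label{sec:blocks}
We treat both trade-offs together. Throughout the paper, the space factor $s$ and the time bound $\tau$ are
\[
\text{(a)}\quad s=1,\ \ \tau=\log^{\eps}n
\qquad\text{or}\qquad
\text{(b)}\quad s=\tau=\log\log n .
\]
Let $\lambda$ be the smallest power of two with $\lambda\ge\log n$. Set $t=\lambda^2$ and $b=\lambda^6$. A rectangle is \emph{light} if it contains fewer than $2t$ points of $P$.

Let $w_j=\min(b\lambda^j,n)$, and let $H=O(\log n/\log\log n)$ be the first index with $w_H=n$. For $0\le j\le H$, a \emph{slab} of level $j$ is a rectangle $X\times[n]$, where $X$ is a dyadic interval of length $w_j$. It contains exactly $w_j$ points of $P$. We cut every slab by horizontal lines into \emph{blocks} of exactly $b$ points. The $n/b$ blocks of each level partition the grid, and a slab of level $0$ is a single block.

The slabs of level $j-1$ cut a block of level $j\ge1$ into at most $\lambda$ \emph{cells}. A point is \emph{extreme} if it is among the $2t$ leftmost or the $2t$ rightmost points of some cell. The set $E$ of extreme points satisfies
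\[
|E|\le H\cdot\frac nb\cdot\lambda\cdot4t=\frac{4Hn}{\lambda^3}=O\!\left(\frac{n}{\log^2n}\right).
\]

\begin{lemma}
\label{lemma:twoblocks}
Let $R=[x_1,x_2]\times[y_1,y_2]$ be light, and let $j$ be the lowest level on which $R$ lies in one slab. Let $K_1$ and $K_2$ be the blocks of level $j$ that contain $(x_1,y_1)$ and $(x_1,y_2)$. Then every point of $P\cap R$ belongs to $K_1$, $K_2$, or $E$.
\end{lemma}
\begin{proof}
If $j=0$, then $R\subseteq K_1$. Suppose that $j\ge1$ and that $p\in P\cap R$ lies in a level-$j$ block $K$ other than $K_1$ and $K_2$. Then $K$ lies between $K_1$ and $K_2$ in their slab, so its $y$-range is contained in $[y_1,y_2]$. Let $C$ be the cell of $K$ containing $p$, and let $X$ be its $x$-range. The interval $[x_1,x_2]$ meets $X$, but by the choice of $j$ it is not contained in $X$. Hence it contains an endpoint of $X$, say the left one. All points of $C$ to the left of $p$ are then in $R$. Since $R$ is light, $p$ is among the $2t$ leftmost points of $C$. The case of the right endpoint is symmetric.
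\end{proof}

The data structure has three parts.
\begin{enumerate}
\item The structure of Lemma~\ref{lemma:light} for $P$ with parameter $t$. Given $Q$, it finds in $O(\log\log n)$ time at most twelve light rectangles, one of which contains $\rmin_P(Q)$. Its size is $O((n/t+1)\log^2n)=O(n)$.
\item The structure of Lemma~\ref{lemma:light} for $E$ with parameter $1$. It finds $\rmin_E(Q)$ in $O(\log\log n)$ time. Its size is $O((|E|+1)\log^2n)=O(n)$.
\item For every level, a point location structure on its blocks (Lemma~\ref{lemma:chan}), and for every block $K$, the structure of Lemma~\ref{lemma:block}. The latter finds $\rmin_P(Q\cap K)$ in $O(\tau)$ time. It uses $O(sb\log\log n)$ bits per block and $O(sn)$ words shared by all blocks. There are $(H+1)n/b$ blocks, so this part takes $O(sn\log n)$ bits, or $O(sn)$ words.
\end{enumerate}

To answer a query $Q$, we obtain the light rectangles from part~1. For each of them we compute the level $j$ of Lemma~\ref{lemma:twoblocks} in constant time, and we find $K_1$ and $K_2$ by point location. We compute $\rmin_P(Q\cap K)$ for each of these at most $24$ blocks $K$, and we also compute $\rmin_E(Q)$. All points so found lie in $Q$. By Lemma~\ref{lemma:twoblocks}, $\rmin_P(Q)$ is in $E$ or in one of these blocks, so it is one of the points found. We return the one with the smallest priority, or report that $Q$ is empty if there is none. The total time is $O(\tau)$.

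For a five-sided query $Q\times(-\infty,z]$ we apply the usual reduction, with $z$-coordinates as priorities. We compute $p=\rmin_P(Q)$ and stop if $p$ does not exist or $p.z>z$. Otherwise we report $p$ and repeat the procedure on the parts of $Q$ strictly to the left and strictly to the right of $p$. No point is lost, because $x$-coordinates are distinct. Every reported point causes at most two further calls, so at most $2k+1$ range minima queries are made. We have obtained the following result.

\begin{theorem}
\label{theor:main}
For $n$ points in rank space and any constant $\eps>0$, there are data structures with the following worst-case bounds.
\begin{description}
\item[(a)] $O(n)$ words, $O(\log^{\eps}n)$ time for two-dimensional range minima queries, and $O((k+1)\log^{\eps}n)$ time for three-dimensional five-sided reporting queries.
\item[(b)] $O(n\log\log n)$ words, $O(\log\log n)$ time for range minima queries, and $O((k+1)\log\log n)$ time for five-sided reporting queries.
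\end{description}
\end{theorem}

\section{Covering by Light Rectangles}
\label{sec:cover}
In this section $t$ is an arbitrary positive integer. We begin with two-sided queries, that is, with queries that share a fixed corner with an enclosing rectangle $W$.

\begin{theorem}
\label{theor:sweep}
Let $S\subseteq P$ be a set of $m$ points in $W=[0,u]\times[0,v]$. There is a partition of $W$ into at most $1+3m/t$ rectangles, called faces, and a possibly empty rectangle $\bx(F)\subseteq W$ for each face $F$, such that
\begin{description}
\item[(a)] every $\bx(F)$ contains fewer than $2t$ points of $S$;
\item[(b)] for every $(a,h)\in W$, the point $\rmin_S([0,a]\times[0,h])$ lies in $\bx(F)$, where $F$ is the face containing $(a,h)$ or one of the next two faces to its left in row $h$.
\end{description}
\end{theorem}
\begin{proof}
We sweep the rows $h=0,1,\ldots,v$. A point $p\in S$ is \emph{live} at time $h$ if $p=\rmin_S([0,p.x]\times[0,h])$. We need two facts.
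\begin{description}
\item[(F1)] If $p$ is live at time $h$ and $p.y<h$, then $p$ is live at time $h-1$.
\item[(F2)] The point $p=\rmin_S([0,a]\times[0,h])$ is the rightmost live point at time $h$ with $x$-coordinate at most $a$.
\end{description}
The minimum of a rectangle is also the minimum of every subrectangle that contains it. This proves (F1), and it shows that the point $p$ in (F2) is live. A live point $p'$ with $p.x<p'.x\le a$ would lie in the query rectangle and have smaller priority than $p$, which is impossible. This proves (F2).

\paragraph{Buckets.}
A \emph{bucket} is a pair $(I,r)$ consisting of an $x$-interval and a starting row. Its \emph{box} at time $h$ is $I\times[r,h]$. It is \emph{idle} if no live point has its $x$-coordinate in $I$. We maintain a set of buckets whose intervals partition $[0,u]$, so that after every step
\begin{description}
\item[(I1)] every live point lies in the box of a bucket;
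\item[(I2)] every box contains fewer than $2t$ points of $S$;
\item[(I3)] no two adjacent buckets are both idle.
\end{description}
We start with the single bucket $([0,u],0)$. In step $h$ all boxes grow by row $h$, which contains at most one point of $S$. This point enters a box, and by (F1) every other live point is already in a box. So (I1) holds. We restore the other invariants by two operations, in this order.

\emph{Split.} If the box of $(I,r)$ now contains $2t$ points, we replace this bucket by two buckets $(I',r)$ and $(I'',r)$, cutting $I$ so that each new box contains $t$ points. This restores (I2) and preserves (I1).

\emph{Merge.} We replace every maximal run of two or more idle buckets by one bucket $(J,h+1)$, where $J$ is the union of their intervals. The new box is empty, and the discarded boxes contained no live points. This restores (I3) and preserves (I1) and (I2).

\paragraph{Number of Buckets.}
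Define the excess of a box with $c$ points as $\max(0,c-t)$. The total excess starts at zero and is never negative. A new point raises it by at most one, a split lowers it by $t$, and a merge does not raise it. Hence there are at most $m/t$ splits. The current number of buckets starts at one, increases by one in a split, and decreases in a merge. Hence there are no more merges than splits. A split creates two buckets and a merge creates one, so at most $1+3m/t$ buckets ever exist.

\paragraph{Faces.}
The face $F$ of a bucket $(I,r)$ is $I\times T$, where $T$ is the interval of steps at whose end the bucket exists. Buckets with $T=\emptyset$ are ignored. The faces partition $W$, and the faces that meet row $h$ correspond to the buckets at the end of step $h$. Let $\bx(F)$ be the box of the bucket at time $\max T$. It contains all earlier boxes of that bucket, and it satisfies (a) by (I2).

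For (b), let $p=\rmin_S([0,a]\times[0,h])$. At the end of step $h$, consider the bucket whose interval contains $a$ and the next two buckets to its left, as far as they exist. Suppose that $p.x$ is to the left of all three intervals. By (I3), one of the two left buckets is not idle, so there is a live point $p'$ with $p.x<p'.x<a$. This contradicts (F2). Hence $p.x$ lies in one of the three intervals, and by (I1) $p$ lies in the box of that bucket.
\end{proof}

By translation and reflection, Theorem~\ref{theor:sweep} applies to any rectangle $W$ and any of its four corners. We find faces with Chan's data structure for orthogonal subdivisions.

\begin{lemma}[\cite{Chan13}]
\label{lemma:chan}
Any $N$ disjoint rectangles in $[n]^2$ can be stored in $O(N+1)$ words so that, in $O(\log\log n)$ worst-case time, we can find the rectangle containing a query point or report that there is none.
\end{lemma}

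\begin{lemma}
\label{lemma:light}
For any set $S\subseteq P$ of $m$ points and any integer $t\ge1$, there is a data structure of $O((m/t+1)\log^2n)$ words with the following property. Given a rectangle $Q$, it returns in $O(\log\log n)$ time at most twelve rectangles, each with fewer than $2t$ points of $S$, whose union contains $\rmin_S(Q)$. For $t=1$ it returns $\rmin_S(Q)$ itself.
\end{lemma}
\begin{proof}
A \emph{tile} is a product of two dyadic intervals. It is \emph{heavy} if it contains at least $t$ points of $S$. We apply Theorem~\ref{theor:sweep} to each of the four corners of every heavy tile $W$, with the point set $S\cap W$. Fix one of the $(\log n+1)^2$ tile shapes and one of the four corner types. Tiles of this shape are disjoint, so their faces are disjoint, and the number of these faces is at most
\[
\sum_{W\text{ heavy}}\left(1+\frac{3|S\cap W|}{t}\right)\le\frac{4m}{t}.
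\]
We store them, together with their boxes, in one structure of Lemma~\ref{lemma:chan}. Summing over shapes and corner types gives the space bound.

An interval of length one is dyadic. A longer interval is a suffix of the left half, followed by a prefix of the right half, of the smallest dyadic interval containing it. Therefore we can split $Q$ in constant time into at most four rectangles $Q'$, each contained in a tile $W$ and sharing a corner with it. The point $\rmin_S(Q)$ equals $\rmin_S(Q')$ for one of them. For each $Q'$ we locate its opposite corner in the structure for this shape and corner type. If no face is found, then $W$ is not heavy and we return $Q'$. Otherwise at most two more point location queries find the neighboring faces in Theorem~\ref{theor:sweep}(b), and we return the boxes of these at most three faces.

If $t=1$, a tile that is not heavy is empty, and a box contains at most one point of $S$. We store this point with the box. Among the at most twelve points obtained, we return the one of smallest priority that lies in $Q$.
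\end{proof}

\section{Range Minima in a Block}
\label{sec:inblock}
A block has only $b=O(\log^6n)$ points, so we can store it in its own rank space. Two known results translate between local ranks and global coordinates. The first is the solution of the ball inheritance problem by Chan, Larsen, and P\v{a}tra\c{s}cu.

\begin{lemma}[{\cite[Section 2.1]{ChanLP11}}]
\label{lemma:ball}
For a dyadic interval $X$, let $\point(X,i)$ be the $i$-th point in $y$-order of $P\cap(X\times[n])$. For both choices of $(s,\tau)$, a data structure of $O(sn)$ words returns $\point(X,i)$ in $O(\tau)$ time.
\end{lemma}

\begin{lemma}[\cite{GrossiORR09}]
\label{lemma:pred}
A sorted list of $b=\log^{O(1)}n$ integers from $[n]$ has an index of $O(b\log\log n)$ bits that finds the rank of any query integer in $O(1)$ time and $O(1)$ accesses to the list. All such indexes share one table of $o(n)$ bits.
\end{lemma}

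Lemma~\ref{lemma:pred} is needed only for trade-off (b). For trade-off (a) one could use binary search and a smaller $\eps$ in Lemma~\ref{lemma:ball}. Inside the rank space of a block, ordinary range trees are fast enough; compare~\cite{GabowBT84,Chazelle88}.

\begin{lemma}
\label{lemma:small}
Range minima queries on $b$ points with coordinates and priorities in $[b]$ can be answered (a) in $O(b^{\delta})$ time using $O(b\log b)$ bits, for any constant $\delta>0$, or (b) in $O(\log b)$ time using $O(b\log^2b)$ bits.
\end{lemma}
\begin{proof}
Build a range tree on the $x$-coordinates, in which every node lists its points in $y$-order. On the concatenation of these lists, build a linear-size structure for constant-time one-dimensional range minima of priorities~\cite{BenderF00}. For (a), use node degree $\lceil b^{\delta/2}\rceil$. The height is constant, and a query decomposes into $O(b^{\delta/2})$ nodes. In each of them we find the $y$-range by binary search and make one minimum query. For (b), use node degree two and find the $y$-ranges in the $O(\log b)$ nodes by fractional cascading. The two structures consist of $O(b)$ and $O(b\log b)$ fields respectively. With pointers relative to the start of the structure, every field has $O(\log b)$ bits.
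\end{proof}

\begin{lemma}
\label{lemma:block}
With $O(sn)$ words shared by all blocks, every block $K$ can be stored in $O(sb\log\log n)$ bits so that $\rmin_P(Q\cap K)$ is found in $O(\tau)$ time for any rectangle $Q$.
\end{lemma}
\begin{proof}
The shared part consists of the structure of Lemma~\ref{lemma:ball}, the table of Lemma~\ref{lemma:pred}, and an array of priorities indexed by $x$-coordinate. For $K$ we store the $x$-range $X$ of its slab and the number $i$ of blocks below it in this slab, in $O(\log n)=O(b)$ bits. The $r$-th point of $K$ in $y$-order is then $\point(X,ib+r)$. We also store the permutation that maps $x$-ranks in $K$ to $y$-ranks in $K$, in $O(b\log b)$ bits. Thus any point of $K$ can be retrieved from its $x$-rank or its $y$-rank in $O(\tau)$ time.

Next, we store the indexes of Lemma~\ref{lemma:pred} for the $x$-coordinates and for the $y$-coordinates of the points in $K$. Finally, we replace coordinates and priorities by their ranks in $K$ and store the resulting points in the structure of Lemma~\ref{lemma:small}. We use variant (a) with $\delta=\eps/6$ for trade-off (a), and variant (b) for trade-off (b). Since $b=\Theta(\log^6n)$, this takes $O(sb\log\log n)$ bits and has query time $O(\tau)$ in both cases.

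Given $Q$, four rank queries translate its sides into the rank space of $K$. The structure of Lemma~\ref{lemma:small} returns the $y$-rank of the answer, if there is one, and one more call to $\point$ gives its coordinates. Each of these steps takes $O(\tau)$ time.
\end{proof}

Lemmas~\ref{lemma:light} and~\ref{lemma:block} are the two components used in Section~\ref{sec:blocks}, so the proof of Theorem~\ref{theor:main} is complete.

\end{document}
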